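\documentclass[aps,prd,nofootinbib,amssymb,preprint,a4paper]{revtex4-1}
\usepackage{amsfonts,amsmath,bm,hyperref}

\begin{document}

\title{Quasi-normal Mode Iso-spectrality of Static Spherically Symmetric Black Holes in $f(R)$ and Scalar-Tensor Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which static, spherically symmetric black holes of $f(R)$ and scalar-tensor gravity have iso-spectral quasi-normal modes (QNMs), in the sense that every axial frequency is also a polar frequency. The Einstein-frame potential $U(\phi)$ is an arbitrary analytic function, and the scalar hair need not be small. We prove that an asymptotically flat black hole is iso-spectral if and only if it is either the Schwarzschild solution or a member of one explicit hairy family, that of Zloshchastiev. For every other such black hole, all but finitely many axial overtones are absent from the polar spectrum at large multipole. With de Sitter asymptotics we prove that any hair breaks iso-spectrality, unless the squared scalar mass at infinity is $0$ or $2\Lambda/3$. The proof shows that iso-spectrality forces the scalar gradient to be mirror symmetric about the photon sphere, which ties the field at infinity to the field at or behind the horizon. The criterion is the same in the Jordan and Einstein frames. The parameter $f_{RR}/f_R$, proposed earlier as the criterion for a Schwarzschild background, does not decide it.
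\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detectors now observe the ringdown of merger remnants, and use it to test general relativity (GR)~\cite{LIGO}. One prediction that can be tested in this way is iso-spectrality. The axial (vector) and polar (scalar) perturbations of a Schwarzschild black hole obey different equations~\cite{RW,Zerilli}, yet have the same quasi-normal mode (QNM) frequencies~\cite{Chandra}. A splitting between the two families is being searched for in the data~\cite{Chung}. To interpret such searches one should know exactly which black holes have a splitting.

For $f(R)$ theories this question was taken up in Ref.~\cite{Shanki}, and for general $f$ by Datta and Bose~\cite{DB}. They perturbed the Schwarzschild solution and found a source term in the Zerilli equation whenever $\beta=f_{RR}/f_R$ is nonzero at $R=0$. They concluded that iso-spectrality is then broken in the Jordan frame, but not in the Einstein frame. The source term can, however, be removed by a change of variable~\cite{Tattersall}. It brings in the frequencies of the extra scalar and leaves those of GR in place.

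Recently Weller et al.~\cite{Weller} gave a general sufficient condition for iso-spectrality, which covers the tensor modes of Kerr black holes in $f(R)$ theory. They stress that the condition is not necessary, so that its failure proves nothing. Iso-spectrality at leading eikonal order has been related to non-birefringence and to duality in effective field theories~\cite{Cano,Bah}. For black holes with scalar hair, general master equations are available~\cite{JRR}, and a splitting has been found numerically in particular models~\cite{BS1,BS2}. We do not know of an earlier necessary and sufficient condition for such black holes.

In this work we obtain one. We allow any analytic scalar potential and any static, spherically symmetric black hole, including the hairy ones known to exist when the potential is not everywhere positive or the asymptotics are de Sitter~\cite{Bechmann,Nucamendi,Torii}. We show that an asymptotically flat black hole is iso-spectral if and only if the ratio of the scalar gradient $d\phi/dr_*$ to the eikonal potential $-g_{tt}/r^2$ is constant. The constant zero gives the Schwarzschild solution. A nonzero constant gives the solution of Ref.~\cite{Zlo} (see also Ref.~\cite{Bronnikov}). In particular, massive hair always breaks iso-spectrality. The precise statement, including its de Sitter version, is in Sec.~\ref{statement}.

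In Sec.~\ref{general} we give the background equations and our assumptions. Section~\ref{pert} contains the perturbation equations. In Sec.~\ref{unbroken} we treat the iso-spectral black holes. In Sec.~\ref{solution} we solve for the QNMs at large multipole, and in Sec.~\ref{broken} we use this solution to exclude all other black holes. Section~\ref{fR} returns to $f(R)$ theories, and Sec.~\ref{discussion} describes what remains open. We use the signature $(-,+,+,+)$, set $8\pi G=c=1$, and quote masses $M$ as lengths.

\section{General equations for $f(R)$ and scalar-tensor theories}
\label{general}

Consider the Lagrangian $\frac12 f(R_J)$ for the Jordan metric $g_J$, with $F=f_R>0$ and $f_{RR}\neq0$. In terms of $g=Fg_J$ and $\phi=\sqrt{3/2}\,\ln F$ the action is~\cite{Sotiriou}
\begin{equation}
\label{action}
\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2-U(\phi)\right],\qquad U=\frac{R_JF-f}{2F^2}.
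\end{equation}
Vacuum scalar-tensor theories of Brans-Dicke type without a ghost take the same form. From now on $U$ is arbitrary. A black hole is called hairy if $\phi$ is not constant.

We write the background as
\begin{equation}
ds^2=r^2\left[v\,(-dt^2+dx^2)+d\Omega^2\right],
\end{equation}
where $x$ is the tortoise coordinate and $r,v,\phi$ depend on $x$. A prime denotes $d/dx$, and we define
\begin{equation}
w=\frac{v'}{2v},\quad \rho=\frac{r'}{r},\quad p=\phi',\quad \eta=\frac pv,\quad \tau=\frac{2\rho w}{v},\quad m=\frac{\rho(2+\tau)}{v}.
\end{equation}
The Schwarzschild solution has $\tau=6M/r-2$ and $m=6M$. The field equations are
\begin{equation}
\label{bg}
\begin{gathered}
w'=-v-2\rho w,\qquad \rho'=\rho^2+2\rho w-\tfrac12p^2,\\
p'+2\rho p=r^2vU_\phi,\qquad r^2vU=v-3\rho^2-2\rho w+\tfrac12p^2 .
\end{gathered}
\end{equation}
The coordinate $y$ defined by $dy=v\,dx$ is regular at horizons. With a dot for $d/dy$ we have $\eta=\dot\phi$, and the first two equations imply
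\begin{equation}
\label{ysys}
\dot v=2w,\quad \dot w=-1-\tau,\quad \dot\tau=-m-\eta^2w,\quad \dot m=-\eta^2(1+\tau),\quad \ddot z=\tfrac12\eta^2z,
\end{equation}
where $z=1/r$. Differentiating the scalar equation gives
\begin{equation}
\label{Delta}
(v\eta')'=\Delta\,v\eta,\qquad \Delta\equiv r^2vU_{\phi\phi}+2\rho'+2v+2p^2 .
\end{equation}

Our assumptions are as follows. The potential is analytic at all values taken by $\phi$, including its limit $\phi_\infty$. The exterior region, where $v>0$, begins at a nondegenerate horizon at which $r>0$, $v$ and $\phi$ are analytic in $y$. There are two possibilities for the outer end.
\begin{itemize}
\item {\it Flat case} ($\Lambda=0$). As $x\to\infty$ we have $r/x\to1$, $r^2v\to1$ and $\phi\to\phi_\infty$. These functions continue holomorphically, with the same limits, to a sector around the real axis at large $|x|$. This is the usual setting in which outgoing waves of complex frequency are defined.
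\item {\it De Sitter case} ($\Lambda>0$). The exterior ends at a nondegenerate cosmological horizon. The solution continues analytically through it to future infinity, at finite $y$, where $r\to\infty$, $\dot r/r^2\to1$, $v\to-\Lambda/3$ and $\phi\to\phi_\infty$. It also continues analytically inside the event horizon, up to and including the sphere on which $v=-\Lambda/3$.
\end{itemize}
In both cases infinity lies at a finite value $y_\infty$, where $z\to0$, $\dot z\to-1$ and $v\to v_\infty\equiv-\Lambda/3$.

Two consequences will be used repeatedly. First, $d(r^2w)/dy=-r^2<0$. Hence $v$ has a single critical point, the photon sphere, and is strictly monotonic on either side of it. We put this point at $x=0$. By Eq.~(\ref{bg}),
\begin{equation}
\label{top}
v=v_0-v_0^2x^2+O(x^3).
\end{equation}
Second, Eq.~(\ref{Delta}) reads $d(v^2\dot\eta)/dy=\Delta\eta$, and $\Delta=O(v)$ at the horizon. If $\eta$ had a zero of order $j\ge1$ there, the left side would vanish to order exactly $j$ and the right side to higher order. So a hairy black hole has $\eta\ne0$ on the horizon. Where $v\neq0$, the same equation shows that its zeros of $\eta$ are simple.

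\section{Perturbation of a general static black hole}
\label{pert}

\subsection{Master equations}

Let $L=l(l+1)$ with $l\ge2$, and take the time dependence $e^{-i\omega t}$. The axial perturbations obey~\cite{GS,JRR}
\begin{equation}
\label{axial}
\psi''+(\omega^2-V)\psi=0,\qquad V=(L-2)v+r\,(1/r)''=(L-2-\tau)v+\tfrac12p^2 .
\end{equation}
The polar sector has two degrees of freedom. They obey a symmetric system, as was shown in Ref.~\cite{JRR}. We need it in the following form, which is derived in Appendix~\ref{derivation}:
\begin{equation}
\label{polar}
\Psi''+(\omega^2-V-{\cal V})\Psi=0,\qquad
{\cal V}=\begin{pmatrix}0&0\\0&\Delta\end{pmatrix}
+2\frac{d}{dx}\left[\frac1D\begin{pmatrix}mv&-cp\\-cp&w\eta p\end{pmatrix}\right].
\end{equation}
Here $D=L+\tau$, and from now on $c=\sqrt{L(L-2)/2}$. The function $\tau$ is bounded in the exterior, so $D>0$ for large $l$. For $p=0$ the first component of Eq.~(\ref{polar}) is the Zerilli equation and the second is the Klein-Gordon equation.

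\subsection{QNMs and iso-spectrality}
\label{statement}

A QNM is a nonzero solution that is outgoing at both ends of the $x$ axis. We consider the oscillating modes, ${\rm Re}\,\omega>0$. Since the polar sector has an extra field, it will in general have extra frequencies. We therefore call a black hole {\it iso-spectral} if, for each $l\ge2$, every axial frequency is a polar frequency. A black hole that fails this test also fails the stricter test of equality of the two spectra.

We show in Sec.~\ref{solution} that for each overtone number $n\geq0$ and all large $l$ there is an axial frequency
\begin{equation}
\label{eik}
\omega=\sqrt{v_0}\left[\sqrt L-i\left(n+\tfrac12\right)\right]+o(1).
\end{equation}
We say that the overtone $n$ is {\it shared} if, for infinitely many $l$, an axial frequency of this form is also a polar frequency. An iso-spectral black hole shares every overtone. Under the assumptions of Sec.~\ref{general}, we shall prove the following.
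\begin{enumerate}
\item[(a)] {\it If $\eta$ is constant, the black hole is iso-spectral. It is then the Schwarzschild(-de Sitter) solution or the solution (\ref{zlo}) below.}
\item[(b)] {\it If $\Lambda=0$ and $\eta$ is not constant, only finitely many overtones are shared.}
\item[(c)] {\it If $\Lambda\ge0$, the black hole is hairy, and $U_{\phi\phi}(\phi_\infty)\notin\{0,2\Lambda/3\}$, only finitely many overtones are shared.}
\end{enumerate}
Statements (a) and (b) together classify the asymptotically flat iso-spectral black holes.

\section{Unbroken iso-spectrality}
\label{unbroken}

Let $\eta$ be constant. If $\eta=0$, the metric is Schwarzschild(-de Sitter). Otherwise, using the freedom to shift $\phi$ and to change its sign, we put $\eta=-\sqrt2k$ with $k>0$ and $\phi_\infty=0$. Define $\xi=k(y_\infty-y)$. The equation for $z$ gives $r$, and $d(r^2w)/dy=-r^2$ gives $r^2w=3M-k\coth\xi$ with a constant $M$. Integrating $\dot v=2w$ and using the last of Eqs.~(\ref{bg}), we get
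\begin{equation}
\label{zlo}
\begin{gathered}
\phi=\sqrt2\,\xi,\qquad r=\frac{k}{\sinh\xi},\qquad
v=-\frac\Lambda3+\frac{\sinh^2\xi}{k^2}-\frac{3M}{2k^3}(\sinh2\xi-2\xi),\\
U=\frac\Lambda3(2+\cosh2\xi)+\frac{3M}{k^3}\left[\frac32\sinh2\xi-\xi\,(2+\cosh2\xi)\right].
\end{gathered}
\end{equation}
This is the solution of Ref.~\cite{Zlo}. It is a black hole when $k<3M$ and $v_0>0$. Then
\begin{equation}
\tau+2=2\sinh\xi\left(\frac{3M}{k}\cosh\xi-\sinh\xi\right)>0,
\end{equation}
so $D>0$ for every $l\ge2$, as it is for Schwarzschild(-de Sitter).

We now construct a map from axial to polar solutions. Set $\alpha=mv/D$ and $\gamma=\eta^2v/D$. Equations~(\ref{ysys}) give $m'=\eta^2w'$ and $D'/D=-\alpha-w\gamma$. With $2mw=\tau(2+\tau)$ they lead to
\begin{equation}
\label{ricc}
\begin{gathered}
\alpha'=\alpha^2+w'\gamma+w\alpha(2+\gamma),\qquad \gamma'=\gamma(2w+\alpha+w\gamma),\\
V+\alpha'-\alpha^2=\frac{2c^2v}{D}\left(1+\frac\gamma2\right).
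\end{gathered}
\end{equation}
The first two of these imply $\gamma''-2(1+\gamma)(w\gamma)'=2\alpha\gamma'$. Hence any solution of Eq.~(\ref{axial}) satisfies
\begin{equation}
\label{two}
\begin{split}
\left(\partial_x^2+\omega^2-V-2\alpha'\right)(\psi'+\alpha\psi)&=(V+\alpha'-\alpha^2)'\,\psi,\\
\left(\partial_x^2+\omega^2-V-2(w\gamma)'\right)\left[(1+\gamma)\psi\right]&=2\gamma'(\psi'+\alpha\psi).
\end{split}
\end{equation}

For $\eta=0$ the right side of the first line is $(2c^2/m)\alpha'\psi$. It follows that $\Psi=(\psi'+\alpha\psi+c^2\psi/m,\;0)^T$ solves Eq.~(\ref{polar}). This is Chandrasekhar's transformation~\cite{Chandra}, and it has a kernel only at imaginary $\omega$.

For $\eta\ne0$, Eq.~(\ref{Delta}) gives $\Delta=0$. Thus ${\cal V}^{11}=2\alpha'$, ${\cal V}^{12}=-2c\gamma'/\eta$ and ${\cal V}^{22}=2(w\gamma)'$. The right side of the first line of Eq.~(\ref{two}) is now $(2c^2/\eta^2)\gamma'(1+\gamma)\psi$. The two lines then state that
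\begin{equation}
\label{map}
\Psi=\left(-\frac\eta c\,(\psi'+\alpha\psi),\;(1+\gamma)\psi\right)^T
\end{equation}
solves Eq.~(\ref{polar}). It is nonzero because $\gamma\ge0$.

The coefficients of both maps are analytic in $y$ at the horizons and at infinity. They therefore take outgoing solutions to outgoing solutions, which proves (a).

\section{Solution for QNMs at large multipole}
\label{solution}

\subsection{Modes near the photon sphere}

Put $h=L^{-1/2}$ and $E=h^2\omega^2$, and define
\begin{equation}
P_-=-h^2\partial_x^2+h^2V,\qquad P_+=P_-+h^2{\cal V}.
\end{equation}
Both operators are $-h^2\partial_x^2+v+O(h^2)$. We consider them on the line $x=e^{i\theta}s$, $s\in\mathbb R$, with $\theta>0$ small and fixed. For frequencies of the form (\ref{eik}), a solution is outgoing exactly when it is square integrable on this line. The QNMs are thus eigenfunctions of $P_\pm$.

We need three facts about these eigenfunctions. They are of the type familiar from barrier-top resonances~\cite{BCD,Sjostrand,SBZ}, and Appendix~\ref{estimates} proves them in our setting. Let $d(s)=\min(|s|,1)$, and fix $n$.
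\begin{enumerate}
\item[(i)] $P_-$ has an eigenvalue $E=v_0-i(2n+1)v_0h+o(h)$. This is Eq.~(\ref{eik}).
\item[(ii)] A normalized eigenfunction $u$ of $P_\pm$ with an eigenvalue of this form obeys $\|d^Nu\|+\|d^Nhu'\|=O(h^{N/2})$ for every $N$.
\item[(iii)] If $\psi$ and $\Psi$ are such eigenfunctions of $P_-$ and $P_+$, the length of the vector $\int\psi\Psi\,ds$ stays bounded away from zero as $h\to0$.
\end{enumerate}

We expand ${\cal V}={\cal V}_0+h^2{\cal V}_1+\dots$. From Eq.~(\ref{polar}),
\begin{equation}
\label{V0}
{\cal V}_0=\begin{pmatrix}0&-\sqrt2\,p'\\-\sqrt2\,p'&\Delta\end{pmatrix},\qquad {\cal V}_1^{11}=2(mv)'.
\end{equation}
The leading splitting follows at once. Let $\omega_-$ and $\omega_+$ be an axial and a polar frequency of the form (\ref{eik}), with the same $n$. Pairing the two mode equations gives $(\omega_+^2-\omega_-^2)\int\psi\Psi\,ds=\int\psi{\cal V}\Psi\,ds$. By (ii) and (iii), $\omega_+^2-\omega_-^2$ approaches the set of eigenvalues of ${\cal V}_0(0)$. So, with one of the two signs,
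\begin{equation}
\label{split}
\omega_+-\omega_-=\left.\frac{\Delta\pm\sqrt{\Delta^2+8\phi''^2}}{4\sqrt{Lv_0}}\right|_{x=0}+o(1/l).
\end{equation}
If $\phi''(0)\ne0$, no overtone is shared. A classification has to deal with $\phi''(0)=0$ as well, and this requires all orders in $h$.

\subsection{Comparison of the two sectors to all orders}

Write $P_--E=-h^2\partial_x^2+q$, where $q=v-E+h^2V_0$ and $V_0=V-Lv$. We look for $2\times2$ matrices $A$, $B$ and ${\cal M}$, with ${\cal M}$ independent of $x$, such that
\begin{equation}
\label{grushin}
(P_+-E)(A\psi+h^2B\psi')=h^2{\cal M}\,\psi
\end{equation}
whenever $h^2\psi''=q\psi$. Comparing the coefficients of $\psi'$ and $\psi$, we need
\begin{equation}
\label{rec}
2A'=h^2({\cal V}B-B''),\qquad 2qB'+q'B={\cal V}A-A''-{\cal M}.
\end{equation}

We solve these equations in formal power series in $x$, $e=E-v_0$ and $h^2$. Give $x$ weight one, and give $e$ and $h$ weight two. By Eq.~(\ref{top}), the operator ${\cal D}B=2(v-E)B'+v'B$ acts as
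\begin{equation}
\label{Dop}
{\cal D}x^j=-2(j+1)v_0^2x^{j+1}-2je\,x^{j-1}+\text{terms of higher weight}.
\end{equation}
Every series $G(x,e)$ can therefore be written uniquely as $G={\cal D}B+\langle G\rangle$, where $\langle G\rangle$ depends on $e$ only. Let $\kappa=\sqrt{v-E}$. Since ${\cal D}B=2\kappa(\kappa B)'$, for analytic $G$ we have
\begin{equation}
\langle G\rangle=\oint\frac{G\,dx}{\kappa}\bigg/\oint\frac{dx}{\kappa},
\end{equation}
where the contour encloses the two turning points $v=E$.

Now put $A=1+h^2A_1+\dots$, $B=B_0+h^2B_1+\dots$ and ${\cal M}={\cal M}_0+h^2{\cal M}_1+\dots$, with $A_j=0$ at $x=0$. At each order the first of Eqs.~(\ref{rec}) fixes $A_j$, and the second then fixes $B_j$ and ${\cal M}_j$. The first steps are
\begin{equation}
\label{steps}
\begin{gathered}
{\cal M}_0=\langle{\cal V}_0\rangle,\qquad {\cal D}B_0={\cal V}_0-{\cal M}_0,\qquad 2A_1'={\cal V}_0B_0-B_0'',\\
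{\cal M}_1=\langle{\cal V}_1+{\cal V}_0A_1-A_1''-2V_0B_0'-V_0'B_0\rangle .
\end{gathered}
\end{equation}

Suppose that the overtone $n$ is shared, with normalized modes $\psi$ and $\Psi$ at a common eigenvalue $E$. Truncate $A$, $B$ and ${\cal M}$ at weight $N$, and multiply $A\psi+h^2B\psi'$ by a cutoff equal to one near $s=0$. By (ii), Eq.~(\ref{grushin}) then holds with an error $O(h^{N/2})$ in $L^2$. Multiply it on the left by $\Psi^T$ and integrate. The left side vanishes because ${\cal V}$ is symmetric. This leaves
\begin{equation}
\left(\int\psi\Psi\,ds\right)^{\!T}{\cal M}=O(h^{N/2-2}).
\end{equation}
By (iii), the truncated matrix has determinant $O(h^{N/2-2})$, and $N$ is arbitrary.

If the formal series $\det{\cal M}$ is not zero, let $Q(e,h)$ be its lowest homogeneous part. The estimate just obtained and (i) give $Q\big(-i(2n+1)v_0,\,1\big)=0$. A nonzero homogeneous polynomial satisfies this for only finitely many $n$. We conclude that {\it if infinitely many overtones are shared, then}
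\begin{equation}
\label{det}
\det{\cal M}(e,h^2)=0
\end{equation}
{\it as a formal power series.}

\section{Broken iso-spectrality}
\label{broken}

Throughout this section the black hole is hairy and shares infinitely many overtones, so that Eq.~(\ref{det}) holds.

\subsection{Mirror condition}

By Eqs.~(\ref{V0}) and (\ref{steps}), $\det{\cal M}_0=-2\langle p'\rangle^2$. Hence $\langle p'\rangle=0$. Near the photon sphere introduce the analytic coordinate $\zeta$ by $v=v_0-\zeta^2$. The condition becomes
\begin{equation}
\oint\frac{dp}{d\zeta}\,\frac{d\zeta}{\sqrt{-e-\zeta^2}}=0 .
\end{equation}
A term $\zeta^{2j}$ in $dp/d\zeta$ contributes a nonzero multiple of $e^j$, and odd powers contribute nothing. So $p$ is even in $\zeta$. A similar parity argument is used in semiclassical inverse problems~\cite{CdV}.

It follows that $p$ and $\eta$ are analytic functions of $v$ near $v_0$. On each side of the photon sphere $v$ is an analytic coordinate, also across the horizons. The identity theorem then gives the {\it mirror condition}: $\eta$ is the same function $\eta(v)$ on the two sides, for $v_\infty<v\le v_0$. On the inner side, $v=v_\infty$ is a regular sphere. It is the horizon if $\Lambda=0$, and it lies behind the horizon if $\Lambda>0$. Therefore $\eta(v)$ is analytic on the closed interval $[v_\infty,v_0]$.

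This controls the solution at infinity. The equations (\ref{ysys}) for $w,\tau,m$ and $z$ are linear with bounded coefficients, so these quantities have limits at $y_\infty$. The full system with $\eta=\eta(v)$ is analytic at the limit point, so the solution is analytic in $y$ at $y_\infty$. Since $\tau=-2w\dot z/z$ is finite there, $w(y_\infty)=0$ and $\tau(y_\infty)=-2\dot w(y_\infty)$. With $\dot w=-1-\tau$ this gives $\dot w(y_\infty)=1$. Thus
\begin{equation}
\label{inf}
z=-(y-y_\infty)+\dots,\qquad w=(y-y_\infty)+\dots,\qquad v=v_\infty+(y-y_\infty)^2+\dots.
\end{equation}

\subsection{Massive hair}

In terms of $y$ the scalar equation is
\begin{equation}
U_\phi=z^2\frac{d(v\eta)}{dy}-2z\dot z\,v\eta .
\end{equation}
Suppose first that $\eta_\infty\equiv\eta(v_\infty)\neq0$. Then $\phi-\phi_\infty=-\eta_\infty z+O(z^2)$ and $U_\phi=2v_\infty\eta_\infty z+O(z^2)$. Hence $U_{\phi\phi}(\phi_\infty)=-2v_\infty=2\Lambda/3$.

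Suppose next that $\eta_\infty=0$. By the last paragraph of Sec.~\ref{general}, applied on the inner side, this requires $\Lambda>0$, and the zero of $\eta(v)$ is simple. On the outer side we then have $\eta=Cz^2+O(z^3)$ with $C\ne0$. So $\phi-\phi_\infty=-Cz^3/3+O(z^4)$, while the $z^3$ terms in $U_\phi$ cancel. Hence $U_{\phi\phi}(\phi_\infty)=0$.

These are the two values excluded in (c), which is now proved.

\subsection{Massless hair}

It remains to prove (b). Let $\Lambda=0$, so that $v_\infty=0$ and $\eta_\infty\neq0$. We assume that $\eta$ is not constant and derive a contradiction from the next order of Eq.~(\ref{det}).

Since $\eta'(0)=0$ and the zeros of $\eta$ are simple, $\eta(v_0)\ne0$. The first nonconstant term of $\eta$ at the photon sphere is a multiple of $x^{2j}$ for some $j\ge1$. By Eq.~(\ref{Delta}), $\Delta$ starts at order $x^{2j-2}$, and Eq.~(\ref{Dop}) shows that $\langle\Delta\rangle\ne0$. We now have ${\cal M}_0={\rm diag}(0,\langle\Delta\rangle)$. The $h^2$ term of Eq.~(\ref{det}) is ${\cal M}_1^{11}\langle\Delta\rangle$, so ${\cal M}_1^{11}=0$.

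To compute this entry, use a subscript $v$ for $d/dv$ and define
\begin{equation}
\Sigma=-\kappa\int_0^1p_v(E+\lambda^2\kappa^2)\,d\lambda,\qquad\text{so that}\qquad 2\kappa\Sigma'=-p'.
\end{equation}
The ratio $\Sigma/\kappa$ is analytic in $v$ and $E$. The first column of Eqs.~(\ref{steps}) gives
\begin{equation}
B_0^{11}=0,\quad B_0^{21}=\frac{\sqrt2\,\Sigma}{\kappa},\quad (A_1^{11})'=(\Sigma^2)',\quad
(A_1^{21})'=\frac1{\sqrt2}\left[\frac{\Delta\Sigma}{\kappa}-\left(\frac\Sigma\kappa\right)''\right].
\end{equation}
Therefore ${\cal M}_1^{11}=\langle2(mv)'-\sqrt2\,p'A_1^{21}-(\Sigma^2)''\rangle$. Integrating the middle term by parts, we find
\begin{equation}
-\sqrt2\oint\frac{p'A_1^{21}}{\kappa}dx=2\sqrt2\oint\Sigma'A_1^{21}dx=2\oint\frac{\Sigma\Sigma''-\Delta\Sigma^2}{\kappa}\,dx .
\end{equation}
So ${\cal M}_1^{11}=0$ is the condition
\begin{equation}
\label{period}
{\cal P}(E)\equiv\oint\left[(mv)'-\Delta\Sigma^2-\Sigma'^2\right]\frac{dx}{\kappa}=0 .
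\end{equation}
Next we use $v'/\kappa=2\kappa'$, $m'=\eta^2w'$ and Eq.~(\ref{Delta}) to write
\begin{equation}
\label{period2}
{\cal P}(E)=\oint\left[\eta^2\left(\frac v\kappa-2\kappa\right)dw-\frac{\Sigma^2}{v\eta\kappa}\,d(2v^2w\eta_v)-\frac{vw\,p_v^2}{2\kappa^3}\,dv\right].
\end{equation}
In the exterior, any zeros of $\eta$ are harmless, since the second term came from the regular function $\Delta$. The integrand is also regular in $y$ at the horizon and at $y_\infty$, apart from the branch points of $\kappa$.

The period ${\cal P}$ is analytic for $0<E<v_0$, so it vanishes on this whole interval. We now take $E$ small and continue it once around $E=0$. Near the horizon $v$ is a local coordinate, and the inner turning point returns to itself. Near infinity, by Eq.~(\ref{inf}), the local coordinate is $\zeta=\sqrt v$, and $w=-\zeta+O(\zeta^2)$. The outer turning point moves from $\zeta=\sqrt E$ to $\zeta=-\sqrt E$. The contour thereby gains a loop around these two points, which can be deformed into a small fixed circle $|\zeta|=\zeta_1$. Since ${\cal P}$ vanishes before and after the continuation, the integral (\ref{period2}) over this circle is zero for all small $E$.

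On the circle $\kappa=\zeta(1-E/\zeta^2)^{1/2}$ is single valued, and $\eta\ne0$. We integrate the first two terms by parts and use $p_v=\eta+v\eta_v$. The result is
\begin{equation}
\label{circle}
\oint_{|\zeta|=\zeta_1}w\,\eta_v\left\{4\eta\kappa-\frac{2\eta v}{\kappa}-\frac{v^2(2\eta+v\eta_v)}{2\kappa^3}
+2v^2\frac{\partial}{\partial v}\left(\frac{\Sigma^2}{v\eta\kappa}\right)\right\}dv=0 .
\end{equation}

Write $\eta=\eta_\infty(1+Cv^j+\dots)$ with $C\ne0$ and $j\ge1$. We expand the integrand by degree, counting $E$ as $\zeta^2$. To lowest degree $\Sigma=-\eta_\infty\kappa$, and the braces equal $\eta_\infty(2\kappa-v/\kappa-v^2/\kappa^3)$. With $\mu=E/\zeta^2$, the lowest-degree part of the integrand is therefore
\begin{equation}
-2jC\eta_\infty^2\,\zeta^{2j+1}\left[2(1-\mu)^{1/2}-(1-\mu)^{-1/2}-(1-\mu)^{-3/2}\right]d\zeta .
\end{equation}
Its integral picks out the coefficient of $\mu^{j+1}$ in the square bracket. All three terms contribute negatively to that coefficient, so the integral is a nonzero multiple of $E^{j+1}$. The terms of higher degree contribute $O(E^{j+2})$. This contradicts Eq.~(\ref{circle}), and (b) is proved.

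\section{Connecting with $f(R)$ theories}
\label{fR}

The perturbations in the two frames are related by
\begin{equation}
\label{frames}
\delta g_J=F^{-1}\left(\delta g-\beta\,\delta R_J\,g\right),\qquad \delta\phi=\sqrt{3/2}\;\beta\,\delta R_J,\qquad \beta=f_{RR}/f_R .
\end{equation}
For $\beta\neq0$ this is an invertible relation between the solutions, and it preserves frequency and parity. The spectra do not depend on the frame.

On the Schwarzschild background, Eq.~(\ref{polar}) is diagonal. A Zerilli function built from $\delta g_J$ differs from the one built from $\delta g$ by terms linear in $\beta\,\delta R_J$. These terms produce the source found in Refs.~\cite{Shanki,DB}, as is known from Ref.~\cite{Tattersall}. The polar spectrum consists of the GR frequencies and those of the massive scalar, in both frames. If $\beta=0$, the linearized equations are those of GR~\cite{DB}. Thus $\beta$ controls the presence of extra frequencies, but it never separates the axial modes of Schwarzschild from their polar partners.

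For a general background our result gives the criterion that does control this separation. At the asymptotic constant-curvature solution, Eq.~(\ref{action}) gives
\begin{equation}
U_{\phi\phi}=\frac{1-\beta R_J}{3\beta F},\qquad \Lambda=\frac{R_J}{4F}.
\end{equation}
Let $f$ be analytic, with $f_R>0$ and $f_{RR}\neq0$ on the range of curvatures involved, including the asymptotic value. Statements (a) and (c) then read as follows. {\it A black hole as in Sec.~\ref{general} is iso-spectral if and only if its Ricci scalar $R_J$ is constant, provided that $\beta R_J\ne1$ and $\beta R_J\ne2/3$ at infinity.}

The proviso always holds in the flat case. If moreover $f_{RR}>0$, then $U\geq0$, and asymptotically flat hair is already forbidden by the no-hair theorems~\cite{Bekenstein,Sudarsky,Canate}. For such $f$ the new information concerns de Sitter black holes.

The exceptional family also occurs in an $f(R)$ theory, though not in one that is smooth at $R_J=0$. Inverting Eq.~(\ref{action}) gives $R_J=F(4U+\sqrt6\,U_\phi)$. For $\Lambda=0$, the Taylor series of the potential (\ref{zlo}) begins at order $\phi^5$, and all its nonzero coefficients are negative. Hence $R_J$ decreases strictly for $\phi>0$. This defines a single-valued $f$ on $R_J<0$, which behaves as $f\simeq R_J-C(-R_J)^{5/4}$, with $C>0$, near $R_J=0$. So the regularity of $f$ at the asymptotic curvature cannot be dropped from the criterion.

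\section{Discussion}
\label{discussion}

We have classified the asymptotically flat, static, spherically symmetric black holes of the theories (\ref{action}) whose axial QNMs all reappear in the polar sector. They are the solutions with constant $\eta$, namely Schwarzschild and the family (\ref{zlo}). Earlier work gave sufficient conditions for iso-spectrality, or examined individual backgrounds. The condition found here is also necessary, for every analytic potential and for hair of any strength. When the scalar is massive, it makes iso-spectrality equivalent to the absence of hair.

The de Sitter classification is not complete. Statement (c) leaves out the squared masses $0$ and $2\Lambda/3$. The second value has to be left out, since the iso-spectral family (\ref{zlo}) has exactly this mass. We have not shown that it is the only exception at these two masses. We have also not treated rotation, anti-de Sitter asymptotics, or hairy solutions along which $f_{RR}$ vanishes.

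Finally, our proof of breaking works at large $l$. It does not exclude accidental coincidences at low multipoles, and it does not give the size of the splitting at $l=2$. Stability of the background is neither assumed nor implied.

\appendix

\section{Derivation of the polar equations}
\label{derivation}

We use the Regge-Wheeler gauge~\cite{RW,Zerilli,GS}. Omitting the factor $Y_{lm}e^{-i\omega t}$,
\begin{equation}
\delta g_{tt}=\delta g_{xx}=r^2vH,\qquad \delta g_{tx}=-i\omega\,r^2vJ,\qquad \delta g_{AB}=Kg_{AB},\qquad \delta\phi=\chi ,
\end{equation}
where the first equality is the trace-free angular equation. Let $a=w+\rho$. The $tx$, $tA$ and $xA$ Einstein equations and the scalar equation give, in this order,
\begin{align}
K'&=wK+\rho H+\tfrac12LvJ-p\chi,\label{p1}\\
J'&=K+H-2aJ,\label{p2}\\
H'&=K'-2aH-\omega^2J+2p\chi,\label{p3}\\
(r\chi)''&+(\omega^2-V-\Delta)\,r\chi=rv\eta'H .\label{p4}
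\end{align}
Equation~(\ref{p3}) has been used to simplify Eq.~(\ref{p4}). After $H'$ and $K'$ are eliminated, the $xx$ equation is the constraint
\begin{equation}
\label{con}
\begin{split}
{\cal C}\equiv{}&\left[\omega^2+aw-\tfrac12(L-2)v\right]K+\left(\tfrac12Lav-\rho\omega^2\right)J\\
&+\tfrac12(vD+p^2)H-p\chi'+(p'-ap)\chi=0 .
\end{split}
\end{equation}
Equations~(\ref{p1})--(\ref{p4}) imply ${\cal C}'=(w-\rho){\cal C}$, so the solution space is four dimensional. For $\omega\ne0$ the remaining field equations follow from the Bianchi identity.

Define $X=K-\rho J$, $Y=\chi-pJ/2$, $\Pi=vDJ/2$ and $\delta=D'/D$. Equations~(\ref{p1}) and (\ref{p2}) give
\begin{equation}
\label{X}
X'=(w-\rho)X+\Pi-pY .
\end{equation}
Eliminating $H$ between Eqs.~(\ref{p2}) and (\ref{con}) gives
\begin{equation}
\Pi'=(2\delta-a)\Pi-\left[\omega^2+aw-\tfrac12(L-2)v-\tfrac12p^2-\tfrac12vD\right]X+pY'-(p'-ap)Y .
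\end{equation}
With $Z=rX/D$ and $T=rY$, these two equations combine into
\begin{equation}
\label{Z}
Z''+(\omega^2-V+\delta'-\delta^2+2w\delta)Z=-2(p/D)'\,T .
\end{equation}
Equations~(\ref{p1})--(\ref{p3}) also imply $J''=2w(K-H)+(Lv-\omega^2-2a')J-2aJ'$. We insert this in Eq.~(\ref{p4}) and put $\nu=w\eta$. The terms containing $H$ cancel, and Eq.~(\ref{X}) gives
\begin{equation}
\label{T}
\begin{split}
T''+(\omega^2-V-\Delta)T&=-rp'X+rv\nu'J\\
&=-p'DZ+2\nu'\left[Z'+(\delta-w)Z+pT/D\right].
\end{split}
\end{equation}

The substitution $T=S+\nu Z$ removes $Z'$. To simplify the result we use four consequences of Eqs.~(\ref{ysys}) and (\ref{Delta}):
\begin{equation}
\begin{gathered}
\delta=-\frac{mv+\nu p}{D},\qquad \delta'=2w\delta-\delta^2-\frac{2\nu'p}{D},\qquad 2mw=\tau(2+\tau),\\
\nu''+2w\nu'-\Delta\nu=-2(1+\tau)p'-pD' .
\end{gathered}
\end{equation}
Equation~(\ref{Z}) becomes
\begin{equation}
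Z''+\left[\omega^2-V-2(mv/D)'\right]Z=-2(p/D)'S ,
\end{equation}
and Eq.~(\ref{T}) becomes
\begin{equation}
S''+\left[\omega^2-V-\Delta-2(\nu p/D)'\right]S=\Gamma Z ,
\end{equation}
where
\begin{equation}
\begin{split}
\Gamma&=-p'D+2\nu'(\delta-w)-\nu''+\Delta\nu+\nu(\delta'-\delta^2+2w\delta)+2\nu(\nu p/D)'\\
&=-\left[D(D-2-2\tau)+\tau(2+\tau)\right](p/D)'=-L(L-2)\,(p/D)' .
\end{split}
\end{equation}
This is Eq.~(\ref{polar}), with $\Psi=(cZ,S)^T$.

If $Z=S=0$, then Eqs.~(\ref{X}) and (\ref{p2}) give $J=K=\chi=H=0$. The map to $(Z,S)$ is thus an injection between four-dimensional solution spaces. Hence, when $D$ has no zero, Eq.~(\ref{polar}) is equivalent to the polar field equations.

\section{Estimates on the rotated contour}
\label{estimates}

Near a horizon, the coefficients of $P_\pm$ are analytic functions of a decaying exponential of $x$. At a flat infinity our assumptions and Cauchy's estimates give $v\sim x^{-2}$, $\rho\sim1/x$, $w\sim-1/x$ and $p=o(1/x)$. It follows that $v$, $V_0$ and ${\cal V}$ are holomorphic and bounded, uniformly for small $h$, in a double cone around the real axis.

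Consider
\begin{equation}
G(\theta,s)={\rm Im}\left\{e^{i\theta}\left[v_0-v(e^{i\theta}s)\right]\right\}.
\end{equation}
We have $G(0,s)=0$. Since $v$ has a single nondegenerate maximum and tends to zero at both ends,
\begin{equation}
\partial_\theta G(0,s)=v_0-v(s)-sv'(s)\ge v_0-v(s)\ge d^2/C .
\end{equation}
Cauchy's estimates give $|\partial_\theta^2G|\le Cd^2$. Hence $G\ge d^2/C$ for a fixed small $\theta$, with a new constant $C$. For $P=P_\pm$,
\begin{equation}
{\rm Re}\,\big(ie^{i\theta}(P-v_0)u,u\big)=\sin\theta\,\|hu_s\|^2+\int G|u|^2ds+O(h^2)\|u\|^2 .
\end{equation}
So, for $E-v_0=O(h)$,
\begin{equation}
\label{coercive}
\|hu_s\|^2+\|d\,u\|^2\le C\,{\rm Re}\,\big(ie^{i\theta}(P-E)u,u\big)+Ch\|u\|^2 .
\end{equation}
In particular, adding a compactly supported potential makes $ie^{i\theta}(P-E)$ coercive. Therefore $P-E$ is a Fredholm operator of index zero.

To prove (ii), let $u$ be a normalized eigenfunction and put $\tilde u=e^{d/\sqrt h}u$. Conjugating $P$ by the weight adds terms of the form $O(\sqrt h)\,h\partial_s+O(h)$. Equation~(\ref{coercive}) then gives $\|h\tilde u_s\|^2+\|d\,\tilde u\|^2\le Ch\|\tilde u\|^2$. Thus half of $\|\tilde u\|^2$ comes from the region $d^2\le2Ch$, where the weight is bounded. So $\|\tilde u\|$ and $\|h\tilde u_s\|$ are bounded, which implies (ii).

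Next rescale $s=\sqrt h\,\sigma$, keeping the functions normalized. By Eq.~(\ref{top}), the coefficients of $\tilde P=(P-v_0)/h$ converge locally to those of
\begin{equation}
P_0=-e^{-2i\theta}\partial_\sigma^2-e^{2i\theta}v_0^2\sigma^2 .
\end{equation}
The eigenvalues of $P_0$ are $\lambda_n=-i(2n+1)v_0$. Its eigenfunctions $u_n$ are Hermite functions of a complex argument, and rotating the contour shows that $\int u_n^2\,d\sigma\ne0$.

Suppose that $h\to0$, $\|u\|=1$ and $\|(\tilde P-\lambda)u\|\to0$, with $\lambda$ convergent. By Eq.~(\ref{coercive}), $\|u_\sigma\|^2+\int\min(\sigma^2,1/h)|u|^2d\sigma$ stays bounded. A subsequence therefore converges in $L^2$ to a normalized solution of $(P_0-\lambda)u=0$. Applied to $\psi$ and $\Psi$, this gives as limits a nonzero multiple of $u_n$, and $u_n$ times a nonzero constant vector. Since $\int u_n^2\,d\sigma\ne0$, this proves (iii).

The same compactness shows that $(\tilde P_--\lambda)^{-1}$ is bounded, uniformly for small $h$, on any small circle around $\lambda_n$. If there were no eigenvalue inside the circle, the maximum principle would bound the resolvent at $\lambda_n$ as well. This is impossible, because $\|(\tilde P_--\lambda_n)u_n\|\to0$. The circle is arbitrarily small, which proves (i).

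\end{document}
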